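\documentclass[preprintnumbers]{revtex4}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\begin{document}
\title{\bf Energy Condition Bounds on Higher Derivative $f(R,\Box R,T)$ Models\\ from the Hubble Rate Alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Existing energy condition bounds on $f(R,\Box R,T)$ gravity are obtained at one epoch and need up to six derivatives of the scale factor. We show that the Hubble rate $H$ on an interval of redshift is enough. For a flat Friedmann-Lema\^{i}tre-Robertson-Walker universe and Lagrangians $F(R)+\sum_{k=1}^n\beta_kR\Box^kR$ with bounded $F_{RR}$, the null, weak, strong and dominant energy conditions are preserved under uniform limits of $H$. Small rapid oscillations therefore cannot repair a violation. At every order $n$, a matter era bounds $(-1)^{n+1}\beta_n$ from below through the null condition, and on both sides through the dominant one. For $F(R)+\beta R\Box R$ we obtain explicit constants: if $H^2$ stays within $10\%$ of $H_0^2(1+z)^3/3$ for $2\le z\le445$, a non-negative energy density requires $\beta H_0^4\ge-1.6\times10^{-6}\sup|F_R|$. We also find the exact viable ranges of $\beta$ for two dark energy models along the whole $\Lambda$CDM history.
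\end{abstract}

\maketitle

\section{Introduction}

The accelerated expansion of the universe and the search for a quantum theory of gravity have both prompted extensions of general relativity (GR). Such extensions contain free couplings, and it is useful to restrict them while assuming little about matter. The energy conditions (ECs) serve this purpose, because they require no equation of state.

Gottl\"ober \emph{et al.} \cite{GSS} studied cosmology with a term $R\Box R$, and Schmidt \cite{Schmidt} derived the field equations at arbitrary order. Skugoreva \emph{et al.} \cite{STT} and Carloni \emph{et al.} \cite{CRL} analyzed the phase space of such models. Aguilar \emph{et al.} \cite{AAMP} recently examined their bouncing solutions and perturbations. Harko \emph{et al.} \cite{Harko} let the Lagrangian depend on the trace $T$ of the stress-energy tensor, and Houndjo \emph{et al.} \cite{Houndjo} combined the two extensions into $f(R,\Box R,T)$ gravity.

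In GR, Visser \cite{Visser} and Catto\"en and Visser \cite{CV} integrated the ECs into inequalities on $H(z)$. Perez Bergliaffa \cite{PB} and Santos \emph{et al.} \cite{Santos} constrained $f(R)$ models by inserting present-day cosmographic parameters, a method that remains in use \cite{Bajardi}. Penna-Lima \emph{et al.} \cite{PL} covered a range of redshifts with a reconstructed deceleration function, and Batic \emph{et al.} \cite{BBD} treated an $RT$ coupling.

The closest works are two applications of the cosmographic method to $F(R)+\beta R\Box R$. Yousaf \emph{et al.} \cite{YSIB} found for quadratic $F$ that the weak condition requires $\beta<0$. Ilyas \emph{et al.} \cite{IYB} considered two dark energy models. From plots, they concluded that $\rho+p>0$ requires $\beta>0$, and that $\rho>0$ requires $\beta>-0.4$ in the first model. Both papers depend on very high derivatives of the scale factor, which an arbitrarily small ripple in $H(z)$ can change at will.

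Our aim is to obtain bounds that assume nothing about the size of any derivative of $H$. To our knowledge no such bounds are available for these theories. The mechanism resembles Gromov's theorem that lower bounds on scalar curvature survive uniform limits \cite{Gromov}. Mondino \emph{et al.} \cite{MRS} proved a related stability result for timelike Ricci bounds. Those results concern second order curvature expressions and are not used below.

Section II gives the field equations and the ECs. Section III derives the bounds from the Hubble rate (Results 1--3). Section IV treats the two models of Ref.~\cite{IYB} (Result 4), and Section V summarizes.

\section{$f(R,\Box R,T)$ Field Equations and Energy Conditions}

We take
\begin{equation}\label{action}
S=\frac1{2\kappa^2}\int d^4x\sqrt{-g}\,f+S_M,\qquad
f=F(R)+\sum_{k=1}^n\beta_kR\Box^kR+U(T),
\end{equation}
with $n\ge1$ and $F\in C^3$. For $n\le2$ this is an $f(R,\Box R,T)$ theory up to a divergence. Reference \cite{IYB} has $n=1$, $\beta_1=\beta$ and $U=0$.

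The metric is $ds^2=-dt^2+a^2d\mathbf x^2$, with $H=\dot a/a>0$ of class $C^{2n+3}$. A prime denotes $d/dN$, where $N=\ln a$. With $\epsilon=-H'/H$,
\begin{equation}\label{box}
R=6H^2(2-\epsilon),\qquad \Box g=-H^2\left[g''+(3-\epsilon)g'\right].
\end{equation}

We move $U$ to the matter side. For a perfect fluid with $L_M=p$, the prescription of Ref.~\cite{Harko} gives the total source $\kappa^2T_{\mu\nu}+U_T(T_{\mu\nu}-pg_{\mu\nu})+\frac12Ug_{\mu\nu}$. Its density and pressure are
\begin{equation}
\varrho=\kappa^2\rho+U_T(\rho+p)-\tfrac12U,\qquad P=\kappa^2p+\tfrac12U .
\end{equation}
To find $\varrho$, introduce a lapse $1+\nu(t)$. To first order, $\delta R=-2\nu R-6H\dot\nu$ and $(\delta\Box)g=-2\nu\Box g+\dot\nu\dot g$. Write $R_l=\Box^lR$ and $\Phi=F_R+2\sum_k\beta_kR_k$. Varying $\nu$ and integrating by parts gives
\begin{equation}\label{fried}
\varrho=\frac F2+3H^2\left[\Phi'-(1-\epsilon)\Phi\right]
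-\frac12\sum_{k=1}^n\beta_k\Big[H^2\sum_{l=0}^{k-1}R_l'R_{k-1-l}'+\sum_{l=1}^{k-1}R_lR_{k-l}\Big].
\end{equation}
We denote the part independent of the $\beta_k$ by
\begin{equation}
\varrho_F=\tfrac12F+3H^2\left[(F_R)'-(1-\epsilon)F_R\right].
\end{equation}
The Bianchi identity $\varrho'=-3(\varrho+P)$ determines the pressure.

For $n=1$, Eq.~\eqref{fried} agrees with Refs.~\cite{STT,CRL}. It differs from the expressions of Refs.~\cite{YSIB,IYB}. At $f=R$ and $\kappa=1$ those reduce to $\rho=3H^2(1-2q)$ and $\rho+p=-2H^2(1+q)$, where $q=\epsilon-1$, whereas GR gives $3H^2$ and $+2H^2(1+q)$. The regions plotted there must therefore be derived again.

The null, weak, strong and dominant ECs now read
\begin{equation}\label{ECs}
\begin{aligned}
&\text{NEC}:\ \varrho'\le0, &&\text{WEC}:\ \varrho'\le0,\ \ \varrho\ge0,\\
&\text{SEC}:\ \varrho'\le0,\ \ (a^2\varrho)'\le0,\qquad &&\text{DEC}:\ \varrho'\le0,\ \ (a^6\varrho)'\ge0 .
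\end{aligned}
\end{equation}
All our statements refer to Eq.~\eqref{ECs}. For $U=0$ these are the ECs of the matter itself. Since $\varrho+P=(\kappa^2+U_T)(\rho+p)$, the NEC is the matter NEC for every $U$ with $\kappa^2+U_T>0$. For $U=2\chi T$ we have $\varrho-P=(\kappa^2+4\chi)(\rho-p)$, so the same holds for the DEC when $\chi>-\kappa^2/4$.

We shall need the structure of Eq.~\eqref{fried}. Put $y=\ln H$ and $M=2n+2$, and assign weight $k$ to $y^{(k)}$. By induction from Eq.~\eqref{box}, $H^{-2l-2}R_l$ is a polynomial of weight at most $2l+1$ in the derivatives of $y$, with highest derivative term $6(-1)^ly^{(2l+1)}$. If $F_{RR}$ is bounded, then $\varrho_F=O(1+y'^2+|y''|)$ for bounded $y$. Hence
\begin{equation}\label{struct}
\varrho=36(-1)^n\beta_nH^{2n+4}y^{(M)}+Q,\qquad |Q|\le K\,A[y]^M,\qquad
A[y]=\max_{1\le k<M}\big\{1,|y^{(k)}|^{1/k}\big\}.
\end{equation}
Here $Q$ is a continuous function of $y,\dots,y^{(M-1)}$. The constant $K$ depends only on $n$ and on upper bounds for $|y|$, $|\beta_k|$, $|F(0)|$, $|F_R(0)|$ and $|F_{RR}|$.

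If $\beta_n\ne0$, we can give $\varrho$ and $P$ any values at one instant by choosing $y^{(M)}$ and $y^{(M+1)}$ there. Thus even exact present values of the Hubble, deceleration, jerk and snap parameters exclude no such model. The situation on an interval is different.

\section{Bounds from the Hubble Rate}

\subsection{Stability of the energy conditions}

We begin with a one-sided interpolation inequality of Landau--H\"ormander type \cite{Hormander}. If $|Y|\le\delta$ and $Y^{(M)}\ge-K$ on $[-d,d]$, then
\begin{equation}\label{landau}
|Y^{(k)}(0)|\le c\,(\delta d^{-k}+Kd^{M-k}),\qquad 1\le k<M,
\end{equation}
where $c$ denotes constants depending only on $M$.

To prove it, rescale to $d=1$. Take a smooth $\vartheta\ge0$ supported in $(-1,1)$ and equal to 1 on $[-\frac12,\frac12]$. Integration by parts gives
\[
\int_{-1/2}^{1/2}|Y^{(M)}|\le K+\int\vartheta\,(Y^{(M)}+K)\le c\,(\delta+K).
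\]
By the mean value theorem for finite differences, $|Y^{(k)}|\le(2k)^k\delta$ at some point of $[-\frac12,\frac12]$. Integrating from these points, successively for $k=M-1,\dots,1$, proves Eq.~\eqref{landau}. For fixed $K$ and small $\delta$, the choice $d=\delta^{1/M}$ makes its right side $O(\delta^{1-k/M})$.

Next suppose that
\begin{equation}\label{hyp}
Y_i\to0\ \text{ uniformly},\qquad Y_i^{(M)}\ge-K\,A[Y_i]^M\qquad\text{on }[-b,b].
\end{equation}
We claim that $Y_i\to0$ in $C^{M-1}$ on compact subsets of $(-b,b)$. We use a standard rescaling argument (compare Ref.~\cite{PQS}).

Let $N_i$ maximize $(b-|N|)A[Y_i](N)$. Set $d_i=b-|N_i|$ and $A_i=A[Y_i](N_i)$, and suppose that $d_iA_i\to\infty$ along a subsequence. By maximality, $A[Y_i]\le2A_i$ for $|N-N_i|\le d_i/2$. For large $i$, the functions $\tilde Y_i(\tau)=Y_i(N_i+\tau/A_i)$ therefore satisfy $\tilde Y_i^{(M)}\ge-2^MK$ on $|\tau|\le1$. They tend uniformly to zero. Yet $A_i>1$, so $|\tilde Y_i^{(k)}(0)|=1$ for some $1\le k<M$. This contradicts Eq.~\eqref{landau}.

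Hence $A[Y_i]$ is locally bounded, uniformly in $i$, and $Y_i^{(M)}$ is locally bounded below. A second use of Eq.~\eqref{landau} proves the claim.

Now consider Lagrangians $f_i$ of the form \eqref{action} with a common $n$. We write $f_i\to f$ if the $\beta_k$ converge, $F_i\to F$ in $C^2$ on bounded sets, and the functions $|F_{i,RR}|$ have a common bound. Assume that the limit has $\beta_n\neq0$. Let $H_i\to\bar H$ uniformly on a bounded open interval $I$ of $N$, with $\bar H$ positive and $C^{2n+3}$. Suppose that all the pairs $(f_i,H_i)$ obey one of the four ECs.

Every EC includes the NEC, so $\varrho_i$ is non-increasing. There is thus a point in the closure of $I$ with $\varrho_i\ge0$ to its left and $\varrho_i\le0$ to its right. Along a subsequence these points converge to some $N_*$. On a closed subinterval of $I$ that avoids $N_*$, the $\varrho_i$ have one fixed sign for large $i$. By Eq.~\eqref{struct}, either $Y_i=\ln(H_i/\bar H)$ or $-Y_i$ then satisfies Eq.~\eqref{hyp} there, with a larger $K$.

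It follows that $H_i\to\bar H$ locally in $C^{M-1}$ on $I\setminus\{N_*\}$. The term $Q$ converges locally uniformly. The remaining term converges in the sense of distributions, because
\[
H^{2n+4}y^{(M)}=\big(H^{2n+4}y^{(M-1)}\big)'-(2n+4)H^{2n+4}y'y^{(M-1)}.
\]
The inequalities \eqref{ECs} are linear in $\varrho$ and pass to such limits. The limiting density is $C^1$, so they hold pointwise, and by continuity also at $N_*$. We have proved the following.

\medskip\noindent\textbf{Result 1.} \emph{Let $f_i\to f$ with $\beta_n\ne0$, and let $H_i\to\bar H$ uniformly on $I$, as above. If all $(f_i,H_i)$ satisfy the NEC, WEC, SEC or DEC on $I$, then $(f,\bar H)$ satisfies the same condition. In particular, if $(f,\bar H)$ violates an EC at one point of $I$, there is $\delta>0$ such that $(f,H)$ violates it somewhere in $I$ whenever $|H-\bar H|\le\delta$ on $I$.}

\subsection{The matter era at arbitrary order}

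Consider the dust law $H\propto a^{-3/2}$. Equation \eqref{box} gives $\Box H^{2k}=-\frac92k(2k-1)H^{2k+2}$. Therefore $R_l=3(-1)^lc_lH^{2l+2}$, with $c_l=(9/4)^l(2l)!$. By Eq.~\eqref{fried}, the term $\beta_nR\Box^nR$ contributes
\begin{gather}\label{dust}
\varrho=(-1)^{n+1}e_n\beta_nH^{2n+4},\qquad P=(n+1)\varrho,\\
e_n=(54n+45)c_n+\frac92\sum_{l=1}^{n-1}c_lc_{n-l}-\frac{81}2\sum_{l=0}^{n-1}(l+1)(n-l)c_lc_{n-1-l}.\nonumber
\end{gather}
For example, $e_1=405$. Since $c_lc_{n-1-l}\le c_{n-1}$, $(l+1)(n-l)\le(n+1)^2/4$ and $c_n=\frac92n(2n-1)c_{n-1}$,
\[
e_n\ge\tfrac{81}8\,n\,c_{n-1}\left[4(6n+5)(2n-1)-(n+1)^2\right]>0 .
\]
Taken alone, this term violates the NEC if $(-1)^{n+1}\beta_n<0$. It violates the DEC for either sign.

For a general Lagrangian and a reference value $H_c>0$, define
\begin{equation}
B=|F(0)|H_c^{-2}+|F_R(0)|+H_c^2\sup|F_{RR}|+\sum_{k<n}|\beta_k|H_c^{2k+2}.
\end{equation}
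We normalize $a$ so that $N=0$ is the center of the interval considered. Take any sequence of models, values $H_c$ and histories with
\[
\frac{B}{|\beta_n|H_c^{2n+2}}\to0,\qquad \sup_{|N|\le1}\big|He^{3N/2}/H_c-1\big|\to0 .
\]
Choose the unit of time so that $H_c=1$, and divide the field equations by $|\beta_n|$. Neither step affects the ECs. Along a subsequence the gravitational Lagrangians converge to $\pm R\Box^nR$, and the histories converge to the dust law.

By Result 1 and Eq.~\eqref{dust}, the members of this sequence cannot all satisfy the DEC. If they have $(-1)^{n+1}\beta_n<0$, they cannot all satisfy the NEC. A failure of the next statement for $\delta_n=1/i$ and $C_n=i$, $i=1,2,\dots$, would produce exactly such a sequence.

\medskip\noindent\textbf{Result 2.} \emph{There are constants $\delta_n,C_n>0$, depending only on $n$, with the following property. If $F_{RR}$ is bounded and $|He^{3N/2}/H_c-1|\le\delta_n$ for $|N|\le1$, then on this interval}
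\begin{equation}\label{allorders}
\text{NEC}\ \Rightarrow\ (-1)^{n+1}\beta_n\ge-\frac{C_nB}{H_c^{2n+2}},\qquad\quad
\text{DEC}\ \Rightarrow\ |\beta_n|\le\frac{C_nB}{H_c^{2n+2}} .
\end{equation}

The power of $H_c$ is optimal. Indeed, $f=R+\beta_nR\Box^nR$ has $B=1$, and on the dust law it obeys the DEC exactly when
\[
-\frac3{(n+2)e_n}\le(-1)^{n+1}\beta_nH^{2n+2}\le\frac3{ne_n}.
\]
For a fixed model, $B=O(H_c^{2n})$ at large $H_c$. Suppose that $a^{3/2}H$ has a positive limit as $a\to0$. Then the NEC at all early times requires $(-1)^{n+1}\beta_n\ge0$. The DEC, applied to the highest nonzero coupling, requires every $\beta_k$ to vanish.

\subsection{Explicit constants for $R\Box R$}

For $n=1$ we can allow a wide band and compute the constants. We use the test function method for differential inequalities \cite{MP}. Assume that $F(0)=0$ and $|F_R|\le\Gamma$, and that
\begin{equation}\label{band}
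X\equiv\frac{H^2}{H_c^2e^{-3N}}=1+u,\qquad |u|\le\frac1{10}\quad\text{for }|N|\le\frac52 .
\end{equation}
Put $\eta=\epsilon-\frac32$, so that $X'=-2\eta X$. Then $R'=6H^2v$ and $\Box R=-6H^4w$, where
\[
v=-\eta'+2\eta^2+2\eta-\tfrac32,\qquad w=v'-\left(\tfrac32+3\eta\right)v .
\]
Equation \eqref{fried} becomes $\varrho=\varrho_F-36\beta H^6E$, with $E=w'-(\frac{11}2+3\eta)w+\frac12v^2$. Explicitly,
\begin{equation}
E=-\eta'''+(9+10\eta)\eta''+\tfrac{15}2\eta'^2-\left(41\eta^2+69\eta+\tfrac{65}4\right)\eta'
+20\eta^4+64\eta^3+44\eta^2-18\eta-\tfrac{45}4 .
\end{equation}
Repeated use of $X'=-2\eta X$ turns this into
\begin{align}\nonumber
XE={}&\tfrac12\left(X''''-9X'''+\tfrac{65}4X''+18X'\right)+(X\eta^2)''-\left[X\left(\tfrac73\eta^3+\tfrac{15}2\eta^2\right)\right]'\\
&+X\left(-\tfrac12\eta'^2+\tfrac{10}3\eta^4+13\eta^3+\tfrac{23}2\eta^2-\tfrac{45}4\right).\label{identity}
\end{align}
The negative term $-\frac12X\eta'^2$ will control rapid oscillations.

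Let $\omega=\pi/5$, $\zeta=\cos\omega N$ and $\psi=\zeta^4$. Write $\langle g\rangle=\frac8{15}\int_{-5/2}^{5/2}g\,dN$ and $\|g\|_m=\langle|g|^m\rangle^{1/m}$, so that $\langle\psi\rangle=1$. The function $\psi$ and its first three derivatives vanish at the endpoints. Multiplying Eq.~\eqref{identity} by $\psi$ and integrating by parts gives
\begin{equation}\label{avg}
\langle\psi XE\rangle=-\tfrac{45}4+\langle ug_0\rangle-\tfrac12\langle\psi X\eta'^2\rangle+\sum_{k=2}^4\langle Xg_k\eta^k\rangle,
\end{equation}
where
\begin{gather*}
g_0=\tfrac12\left(\psi''''+9\psi'''+\tfrac{65}4\psi''-18\psi'\right)-\tfrac{45}4\psi,\\
g_2=\tfrac{23}2\psi+\tfrac{15}2\psi'+\psi'',\qquad g_3=13\psi+\tfrac73\psi',\qquad g_4=\tfrac{10}3\psi .
\end{gather*}
We have $\psi=\frac38+\frac12\cos2\omega N+\frac18\cos4\omega N$, $\psi'/\zeta^2=-2\omega\sin2\omega N$ and $\psi''/\zeta^2=\omega^2(4-8\cos2\omega N)$. Parseval's identity and $\|g\|_1\le\sqrt{8/3}\,\|g\|_2$ then give the following norms, with all entries rounded upward.
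\begin{center}
\begin{tabular}{c|c|c|c|l}
function & $|$mean$|$ & amplitude at $2\omega$ & amplitude at $4\omega$ & \ norm\\\hline
$g_0$ & 4.22 & 15.26 & 12.91 & \ $\|\cdot\|_1<39.4$\\
$g_2''$ & 0 & 10.81 & 15.44 & \ $\|\cdot\|_1<36$\\
$g_2/\zeta^2$ & 7.33 & 9.78 & 0 & \ $\|\cdot\|_2<16.5$\\
$g_3'/\zeta^2$ & 3.69 & 17.93 & 0 & \ $\|\cdot\|_2<21.6$
\end{tabular}
\end{center}
The functions $g_3/\zeta^3$ and $\psi'/\zeta^3$ are sinusoids of frequency $\omega$. Their norms $\|\cdot\|_4$ equal their amplitudes, which are $[13^2+(28\omega/3)^2]^{1/2}<14.3$ and $4\omega<2.52$.

Set $J=\|\zeta\eta\|_4$ and $Z=\|\zeta^2\eta'\|_2$. Since $X\eta=-u'/2$,
\[
\langle Xg_k\eta^k\rangle=\tfrac12\big\langle u\,(g_k\eta^{k-1})'\big\rangle .
\]
H\"older's inequality now yields
\begin{align}
\langle Xg_4\eta^4\rangle&\le0.5J^2Z+0.42J^3,\label{k4}\\
\langle Xg_3\eta^3\rangle&\le1.43JZ+1.08J^2,\\
\langle Xg_2\eta^2\rangle&\le0.825Z+0.05 .
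\end{align}
In the last line we used $\frac12\langle ug_2'\eta\rangle=\frac14\langle g_2''(u-\ln X)\rangle$ and $0\le u-\ln X<0.0054$.

The left side of Eq.~\eqref{k4} is at least $3J^4$, so $1.5J^2Z+1.26J^3-9J^4\ge0$. We add this quantity to the right side of Eq.~\eqref{avg} and obtain
\begin{align}\nonumber
\langle\psi XE\rangle&\le-7.26-0.45Z^2+(2J^2+1.43J+0.825)Z-9J^4+1.68J^3+1.08J^2\\\nonumber
&\le-6.88-6.77J^4+4.86J^3+4.05J^2+1.32J\\
&\le-\left(\tfrac52+\tfrac34J^4\right).\label{key}
\end{align}
The second line follows by maximizing over $Z$. The third uses $J^k\le\frac k4J^4+1-\frac k4$.

It remains to estimate $\varrho_F$. One integration by parts gives
\[
\langle\psi XH^{-6}\varrho_F\rangle=\Big\langle XH^{-4}\Big\{\frac{\psi F}{2H^2}-3F_R\left[\psi'+\left(\tfrac{11}2+\eta\right)\psi\right]\Big\}\Big\rangle .
\]
Here $|F|\le\Gamma|R|=6\Gamma H^2|\frac12-\eta|$ and $XH^{-4}\le\frac{10}9H_c^{-4}e^{6N}$. The modulus of this average is therefore at most $\frac{10}3\Gamma H_c^{-4}\langle e^{6N}(|\psi'|+6\psi+2\psi|\eta|)\rangle$. Direct integration gives
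\[
\mathcal M(\mu)\equiv\langle\psi e^{\mu N}\rangle=\frac{4\pi^4\sinh b}{b(b^2+\pi^2)(b^2+4\pi^2)},\qquad b=\frac{5\mu}2,
\]
so $\mathcal M(6)<684$ and $\mathcal M(8)^{3/4}<2062$. Since $\psi'>0$ only for $N<0$, we have $\langle e^{6N}|\psi'|\rangle\le6\mathcal M(6)+\frac{16}{15}$. H\"older's inequality gives $\langle e^{6N}\psi|\eta|\rangle\le\mathcal M(8)^{3/4}J$. Thus
\begin{equation}\label{Fest}
|\langle\psi XH^{-6}\varrho_F\rangle|\le\frac{10\,\Gamma}{3H_c^4}(8210+4124J)\le\frac{15100\,\Gamma}{H_c^4}\left(\tfrac52+\tfrac34J^4\right).
\end{equation}

If $\beta<0$ and $\varrho\ge0$, Eqs.~\eqref{key} and \eqref{Fest} imply
\[
0\le\langle\psi XH^{-6}\varrho\rangle\le\left(15100\,\Gamma H_c^{-4}-36|\beta|\right)\left(\tfrac52+\tfrac34J^4\right).
\]
If $\beta>0$ and $\varrho\le3\Omega H^2$ for a constant $\Omega\ge0$, they imply instead
\[
\left(36\beta H_c^4-15100\,\Gamma\right)\left(\tfrac52+\tfrac34J^4\right)\le\tfrac{10}3\,\Omega\,\mathcal M(6).
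\]
These two inequalities give the explicit bound.

\medskip\noindent\textbf{Result 3.} \emph{Let $n=1$, $F(0)=0$ and $|F_R|\le\Gamma$. If $H$ lies in the band \eqref{band} and $\varrho\ge0$ there, as the WEC and DEC require, then}
\begin{equation}\label{main}
\beta\ge-\frac{420\,\Gamma}{H_c^4}.
\end{equation}
\emph{If also $\varrho\le3\Omega H^2$ there, then $\beta\le(420\,\Gamma+26\,\Omega)/H_c^4$.}
\medskip

For example, take the reference law $H_0^2(1+z)^3/3$ on $3\le1+z\le3e^5\simeq445$. Then $H_c^4=81e^{15}H_0^4$, and
\begin{equation}\label{number}
\beta H_0^4\ge-1.6\times10^{-6}\,\Gamma .
\end{equation}
The $\Lambda$CDM history with $\Omega_m=0.31$ and $\Omega_r=9\times10^{-5}$ has $0.93<X<1.06$ on this interval, so it lies inside the band.

\section{Specific Models}

We now take $n=1$ and find necessary and sufficient conditions along the $\Lambda$CDM history
\begin{equation}\label{lcdm}
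H^2=h+x+r,\qquad h=\Omega_\Lambda H_0^2,\quad x=\Omega_mH_0^2(1+z)^3,\quad r=\Omega_rH_0^2(1+z)^4,
\end{equation}
with $h,r\ge0$ and $x>0$. Here $R=12h+3x$ and $\Box R=-\frac{27}2x^2-18xr$. Equation \eqref{fried} and the Bianchi identity give
\[
\varrho=\varrho_F+\beta W_0,\qquad \varrho+P=S_F+\beta W_+,\qquad \varrho-P=2\varrho_F-S_F-\beta W_-,
\]
where
\begin{align}
\varrho_F&=\tfrac12F-3\left(h-\tfrac12x-r\right)F_R-27xH^2F_{RR},\\
S_F&=(3x+4r)F_R-x\left(36h+\tfrac{99}2x+54r\right)F_{RR}-81x^2H^2F_{RRR},\label{SF}\\
W_0&=\tfrac{1053}2hx^2+864hxr+405x^3+\tfrac{2133}2x^2r+648xr^2,\\
W_+&=1053hx^2+2016hxr+1215x^3+3555x^2r+2376xr^2,\\
W_-&=288hxr+405x^3+1422x^2r+1080xr^2 .
\end{align}
Each $W$ is at least $405x(x+r)^2>0$. On a given redshift interval we may therefore define
\begin{equation}\label{thresholds}
\beta_{\rm N}=\sup\frac{-S_F}{W_+},\qquad
\beta_{\rm W}=\max\Big\{\beta_{\rm N},\,\sup\frac{-\varrho_F}{W_0}\Big\},\qquad
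\beta_{\rm D}=\inf\frac{2\varrho_F-S_F}{W_-}.
\end{equation}
Suppose that $F_{RR}$ and $RF_{RRR}$ are bounded, as they are in both models below. Then $\varrho_F$ and $S_F$ are $O(x(x+r))$ at high redshift, so the three ratios tend to zero. Together with Result 1, this gives the following.

\medskip\noindent\textbf{Result 4.} \emph{On any redshift interval of the history \eqref{lcdm}, the NEC, WEC and DEC are equivalent to $\beta\ge\beta_{\rm N}$, $\beta\ge\beta_{\rm W}$ and $\beta_{\rm N}\le\beta\le\beta_{\rm D}$, respectively. Let $F_{RR}$ and $RF_{RRR}$ be bounded. Then each excluded $\beta\neq0$ remains excluded for all histories uniformly close enough to \eqref{lcdm}. On the whole past $z\ge0$, we have $\beta_{\rm D}\le0\le\beta_{\rm N}\le\beta_{\rm W}<\infty$.}
\medskip

Over the whole past, the WEC thus fails for every $\beta<0$ and holds for every large enough $\beta$. It cannot restrict the parameters of $F$ independently of $\beta$. The DEC fails for every $\beta\neq0$.

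For comparison, take $F=R$ and $\Omega_m=0.31$, and impose the WEC only at $z=0$. Even with all derivatives fixed to their $\Lambda$CDM values, this gives only $\beta H_0^4\gtrsim-8.8\times10^{-3}$. Equation \eqref{number} is more than $5000$ times stronger and assumes no value for any derivative.

A simple criterion shows when $\beta_{\rm W}=0$ on $z\ge0$. Write $F=R+\phi$ and
\[
\Delta=|\phi_R|+\tfrac{11}2R|\phi_{RR}|+3R^2|\phi_{RRR}| .
\]
The inequalities $3x\le R$, $36h+\frac{99}2x\le\frac{33}2R$ and $9x(h+x)\le R^2$ give
\[
S_F\ge(3x+4r)(1-\Delta),\qquad \varrho_F\ge3H^2(1-\Delta)+\tfrac12\phi .
\]
If $S_F\ge0$, then $\varrho_F$ is smallest today. Let $R_*$ be the present curvature. The WEC on $z\ge0$ is therefore equivalent to $\beta\ge0$ whenever
\begin{equation}\label{crit}
\Delta\le\tfrac12\ \text{ for }R\ge R_*,\qquad \phi(R_*)\ge-3H_0^2 .
\end{equation}
Below, $\gamma>0$ and $\xi=R/\gamma$.

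\subsection{Model 1}

The first model of Ref.~\cite{IYB} extends that of Tsujikawa \cite{Tsujikawa}:
\begin{equation}
f=R-\alpha\gamma\tanh\xi+\beta R\Box R .
\end{equation}
Since $F_R=1-\alpha\,{\rm sech}^2\xi$, Result 3 applies for all $\alpha$ and $\gamma$, with $\Gamma=\max\{1,|1-\alpha|\}$. Reference \cite{IYB} takes $|\alpha|<1$ and units with $H_0=0.718$. In those units Eq.~\eqref{number} shows that a non-negative density requires
\begin{equation}
\beta>-1.3\times10^{-5},
\end{equation}
in place of $\beta>-0.4$.

Differentiation gives $\Delta\le|\alpha|(1+11\xi+12\xi^2)\,{\rm sech}^2\xi$. This is below $0.32|\alpha|$ for $\xi\ge4$, because ${\rm sech}^2\xi\le4e^{-2\xi}$. It is at most $\frac{35}2|\alpha|$ for all $\xi\ge0$, because ${\rm sech}^2\xi\le1/(1+\xi^2)$. Also $|\phi|\le|\alpha|\min\{\gamma,R\}$ and $R_*\le12H_0^2$. By Eq.~\eqref{crit}, the WEC holds along the whole past of \eqref{lcdm} if and only if $\beta\ge0$, in each of the regions
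\begin{equation}
\{|\alpha|\le1,\ \gamma\le R_*/4\}\qquad\text{and}\qquad\{|\alpha|\le1/35\}.
\end{equation}
For other parameters, the exact threshold is given by Eq.~\eqref{thresholds}.

\subsection{Model 2}

The second model extends that of Starobinsky \cite{Starobinsky}:
\begin{equation}
f=R+\alpha\gamma\left[(1+\xi^2)^{-\lambda}-1\right]+\beta R\Box R,\qquad |\lambda|\le1 .
\end{equation}
With $\sigma=\xi^2/(1+\xi^2)$, we have
\begin{gather*}
\phi_R=-2\alpha\lambda\xi(1+\xi^2)^{-\lambda-1},\qquad R\phi_{RR}=[1-2(\lambda+1)\sigma]\phi_R,\\
R^2\phi_{RRR}=2(\lambda+1)\sigma\,[2(\lambda+2)\sigma-3]\,\phi_R .
\end{gather*}
Thus $F_{RR}$ and $RF_{RRR}$ are bounded, and Results 1, 2 and 4 hold for all $|\lambda|\le1$.

For $\lambda\ge-\frac12$, Result 3 holds with $\Gamma=1+2|\alpha\lambda|$. Moreover $\Delta\le54|\phi_R|\le108|\alpha\lambda|(1+\xi^2)^{-\lambda-1/2}$. In this range of $\lambda$, the WEC along the whole past of \eqref{lcdm} is equivalent to $\beta\ge0$ provided that
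\begin{equation}
216|\alpha\lambda|\le\left(1+R_*^2/\gamma^2\right)^{\lambda+1/2},\qquad\phi(R_*)\ge-3H_0^2 .
\end{equation}

A positive $\beta$ is not always sufficient. For $\alpha>0$, $\lambda<-\frac12$ and $r>0$, we have $\phi_R\to+\infty$ as $z\to\infty$. Equation \eqref{SF} then gives
\[
\frac{S_F}{r\phi_R}\to4-18\lambda(2\lambda+1).
\]
This limit is negative for $\lambda<-\frac23$, so $\beta_{\rm N}>0$ there.

\section{Summary}

We have shown that the ECs constrain higher derivative couplings through the Hubble rate alone. At one epoch, the unknown highest derivatives of $H$ can satisfy any EC. On an interval, the EC bounds the highest derivative in $\varrho$ from one side, and this controls all the lower ones. A violation therefore persists under all small enough changes of $H(z)$, at every order $n$.

A matter era then gives the bounds \eqref{allorders}, with the optimal power of $H$. The NEC bound holds for any additive coupling $U(T)$ with $\kappa^2+U_T>0$. For $R\Box R$, Eq.~\eqref{main} gives an explicit bound for a $10\%$ band in $H^2$.

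These results resolve the disagreement in sign between Refs.~\cite{YSIB} and \cite{IYB}: it is negative $\beta$ that the WEC restricts. This is also the sign needed to avoid a tachyon around flat space \cite{AAMP}. For the two models of Ref.~\cite{IYB}, Eq.~\eqref{thresholds} replaces the plotted regions by exact ranges.

The analysis has limits. It covers flat homogeneous metrics and the additive Lagrangians \eqref{action}. The constants $\delta_n$ and $C_n$ are shown to exist but are not computed, and the constant 420 is not claimed to be optimal. The band \eqref{band} is the assumption that a matter era took place, since $H$ is not measured directly over most of that range. Statements about $z\to\infty$ treat the classical action as exact. Finally, these are bounds from ECs. Short-distance tests based on the Newtonian limit \cite{QS} should be far stronger wherever that linear approximation is valid.

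\begin{thebibliography}{99}
\bibitem{GSS} S. Gottl\"ober, H.-J. Schmidt and A. A. Starobinsky, Class. Quantum Grav. \textbf{7}, 893 (1990).
\bibitem{Schmidt} H.-J. Schmidt, Class. Quantum Grav. \textbf{7}, 1023 (1990).
\bibitem{STT} M. Skugoreva, A. Toporensky and P. Tretyakov, arXiv:1007.3365.
\bibitem{CRL} S. Carloni, J. L. Rosa and J. P. S. Lemos, arXiv:1808.07316.
\bibitem{AAMP} C. Aguilar, M. Asorey, D. Mu\~noz and M. Pardina, arXiv:2609.25387.
\bibitem{Harko} T. Harko, F. S. N. Lobo, S. Nojiri and S. D. Odintsov, Phys. Rev. D \textbf{84}, 024020 (2011).
\bibitem{Houndjo} M. J. S. Houndjo \emph{et al.}, Int. J. Mod. Phys. D \textbf{26}, 1750024 (2017).
\bibitem{Visser} M. Visser, Science \textbf{276}, 88 (1997).
\bibitem{CV} C. Catto\"en and M. Visser, arXiv:0712.1619.
\bibitem{PB} S. E. Perez Bergliaffa, arXiv:gr-qc/0608072.
\bibitem{Santos} J. Santos, J. S. Alcaniz, M. J. Rebou\c{c}as and F. C. Carvalho, arXiv:0708.0411.
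\bibitem{Bajardi} F. Bajardi, arXiv:2603.16585.
\bibitem{PL} M. Penna-Lima \emph{et al.}, arXiv:1801.04534.
\bibitem{BBD} D. Batic, C. G. Boehmer and D. Dutykh, arXiv:2605.14479.
\bibitem{YSIB} Z. Yousaf, M. Sharif, M. Ilyas and M. Z. Bhatti, arXiv:1806.09275.
\bibitem{IYB} M. Ilyas, Z. Yousaf and M. Z. Bhatti, arXiv:1901.04308.
\bibitem{Gromov} M. Gromov, Cent. Eur. J. Math. \textbf{12}, 1109 (2014).
\bibitem{MRS} A. Mondino, V. Ryborz and C. S\"amann, arXiv:2605.03172.
\bibitem{Hormander} L. H\"ormander, Math. Scand. \textbf{2}, 33 (1954).
\bibitem{PQS} P. Pol\'a\v{c}ik, P. Quittner and P. Souplet, Duke Math. J. \textbf{139}, 555 (2007).
\bibitem{MP} E. Mitidieri and S. I. Pohozaev, Proc. Steklov Inst. Math. \textbf{234}, 1 (2001).
\bibitem{Tsujikawa} S. Tsujikawa, Phys. Rev. D \textbf{77}, 023507 (2008).
\bibitem{Starobinsky} A. A. Starobinsky, JETP Lett. \textbf{86}, 157 (2007).
\bibitem{QS} I. Quandt and H.-J. Schmidt, arXiv:gr-qc/0109005.
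\end{thebibliography}

\end{document}
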